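\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of the Sharp Lower-tail Bound for Gaussian Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $N$ jointly Gaussian standard variables whose pairwise correlations
are at most $\rho\in(0,1)$. Lopes and Yao determined, up to a constant factor,
the largest possible probability that all of them lie below
$\delta\sqrt{2(1-\rho)\log N}$, for fixed $\delta\in(0,1)$. We give a short
proof of their theorem, including the logarithmic factor and the matching lower
bound. The difficult part of the original argument is replaced by a one-line
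estimate of a logarithmic derivative. The same estimate yields an explicit
bound at every non-negative threshold, as well as the asymptotically optimal
constant.
\end{abstract}

\section{Introduction}

Lower-tail bounds for a Gaussian maximum quantify how rarely many dependent
variables are small at the same time. \citet{LY} proved such a bound with a
sharp rate, and used it to analyze the bootstrap in high dimensions. The purpose
of this note is to give a simpler proof of that bound.

Throughout, $\xi=(\xi_1,\dots,\xi_N)$ is a centered Gaussian vector with
$N\geq2$ entries of unit variance, and $M_N(\xi)=\max_{j}\xi_j$. Its correlation
matrix $R$ may be singular, and is subject only to the condition
\begin{equation}\label{eqn:cor}
\max_{i\neq j}R_{ij}\ \leq\ \rho
\end{equation}
for a fixed $\rho\in(0,1)$. We call $\xi$ \emph{equicorrelated} if $R_{ij}=\rho$
for all $i\neq j$.

\subsection{Background}

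Slepian's lemma shows that the equicorrelated vector has the heaviest lower tail
under~\eqref{eqn:cor}. For that vector, $\P(M_N(\xi)\leq t)$ is a classical
one-dimensional integral. \citet{RR} evaluated it asymptotically for fixed $t$,
and \citet{PSZ} gave bounds at $t=0$ that are tight up to logarithmic factors.
An estimate of the latter precision, uniform over bounded thresholds, appears in
\citet[Lemma~7.3]{Pal}.

For thresholds of order $\sqrt{\log N}$, the only earlier proof of the sharp
rate that we know is the one in \citet[Section~4]{LY}. It divides the integral
into four ranges. One is handled directly by Mills' inequality. The other three
occupy Lemmas~4.1 and~4.2 of that paper, which involve a doubly exponential
majorant, two changes of variable, a second-order Taylor bound, and an auxiliary
Gaussian integral.

\medskip
\noindent\textbf{Contributions.}
We show that those three ranges can be treated in a single step. After a small
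shift of the cut-off point, the integrand $\psi$ satisfies
$\psi'\geq\sqrt{2\log N}\,\psi$ on an entire half-line. Its integral over that
half-line is therefore controlled by its value at the endpoint, and neither
lemma is needed.

The reduction to the equicorrelated case, the use of a cut-off, and the argument
for the lower bound are taken from \citet{LY}, and are given in full below.
Integrating a differential inequality is the textbook way to prove Mills'
inequality, and a related tangent-line argument underlies the lower deviation
bound of \citet{PV}. Our cut-off is defined by an equation similar to the one
that \citet{Hall} used for the norming constants of normal extremes.

\subsection{Notation and standard facts}

We write $\phi$ and $\Phi$ for the standard normal density and distribution
function, and put $\bar\Phi=1-\Phi$. For positive sequences, $x_N\sim y_N$ means
that $x_N/y_N\to1$. Also, $x_N\asymp y_N$ means that for all large $N$, this
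ratio lies between two positive constants depending only on $(\delta,\rho)$.

Only two results are quoted. The first is the lemma of \citet{Sl}: if $\xi$ and
$\xi'$ are centered Gaussian vectors in $\R^N$ with unit variances, and
$\E(\xi_i\xi_j)\leq\E(\xi_i'\xi_j')$ for all $i,j$, then
$\P(M_N(\xi)\leq t)\leq\P(M_N(\xi')\leq t)$ for all $t\in\R$. The second is
Mills' inequality \citep{Go},
\begin{equation}\label{eqn:mills}
\frac{\phi(x)}{x+1/x}\ \leq\ \bar\Phi(x)\ \leq\ \frac{\phi(x)}{x},
\qquad x>0.
\end{equation}

\section{Lower-tail bounds}

For $\delta\in[0,1)$, define
\[
\theta=\sqrt{\frac{1-\rho}{\rho}},\qquad
\alpha=\theta^2(1-\delta)^2,\qquad
\beta=\theta^2(1-\delta).
\]
The next statement is Theorem~2.1 of \citet{LY}. We prove it in
Section~\ref{sec:main}.

\begin{theorem}[Lopes and Yao]\label{thm:main}
Let $\delta,\rho\in(0,1)$. There are constants $c,C>0$, depending only on
$(\delta,\rho)$, for which the following holds for every $N\geq2$.
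Under~\eqref{eqn:cor},
\begin{equation}\label{eqn:upper}
\P\Big(M_N(\xi)\leq\delta\sqrt{2(1-\rho)\log N}\Big)
\ \leq\ C\,N^{-\alpha}(\log N)^{\frac{\beta-1}{2}},
\end{equation}
and if $\xi$ is equicorrelated, then
\begin{equation}\label{eqn:lower}
\P\Big(M_N(\xi)\leq\delta\sqrt{2(1-\rho)\log N}\Big)
\ \geq\ c\,N^{-\alpha}(\log N)^{\frac{\beta-1}{2}}.
\end{equation}
\end{theorem}

\noindent\textbf{Remarks.}
The exponents agree with those of the original statement, since
\[
\alpha=\frac{(1-\rho)(1-\delta)^2}{\rho}
\qquad\text{and}\qquad
\frac{\beta-1}{2}=\frac{1-\rho(2-\delta)-\delta}{2\rho}.
\]
The extensions and the bootstrap application in \citet{LY} rely only on the
statement of the theorem, so we do not revisit them.

\medskip
\noindent\textbf{Two refinements.}
The proof also gives the following by-products. They are not used to prove
Theorem~\ref{thm:main}, and are verified in Section~\ref{sec:extra}.

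\begin{proposition}\label{prop:extra}
Let $\rho\in(0,1)$.
\begin{enumerate}
\item[(i)] Suppose that~\eqref{eqn:cor} holds and that
$N\geq\frac{4}{\rho}\sqrt{\pi\log N}$. Define $b\geq0$ by
$b^2=2\log N-\log(16\pi\rho^{-2}\log N)$. Then, for all $t\geq0$,
\[
\P(M_N(\xi)\leq t)\ \leq\
2\,\Phi\bigg(\frac{t-\sqrt{1-\rho}\,b}{\sqrt\rho}\bigg).
\]
\item[(ii)] If $\xi$ is equicorrelated and $\delta\in[0,1)$ is fixed, then as
$N\to\infty$,
\[
\P\Big(M_N(\xi)\leq\delta\sqrt{2(1-\rho)\log N}\Big)
\ \sim\ \theta\,\Gamma(\beta)\,N^{-\alpha}(4\pi\log N)^{\frac{\beta-1}{2}}.
\]
\end{enumerate}
\end{proposition}

\noindent The case $\delta=0$ of part (ii) belongs to the fixed-threshold setting
of \citet{RR}. When $\delta=0$ and $\rho=1/2$, the right side is $1/N$, in
agreement with the classical exact value $1/(N+1)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $L=\sqrt{2\log N}$, and let $\zeta_0,\dots,\zeta_N$ be independent standard
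normal variables. The vector with entries
$\xi_j'=\sqrt{1-\rho}\,\zeta_j-\sqrt\rho\,\zeta_0$ is equicorrelated, and
conditioning on $\zeta_0$ gives
\begin{equation}\label{eqn:int}
p_N:=\P\big(M_N(\xi')\leq\delta\sqrt{1-\rho}\,L\big)
=\int_{-\infty}^\infty\psi(s)\,ds,
\qquad \psi(s)=\phi(s)\,\Phi(\delta L+s/\theta)^N.
\end{equation}
By Slepian's lemma, it suffices to prove $p_N\asymp N^{-\alpha}L^{\beta-1}$.
Finitely many values of $N$ can be absorbed into $c$ and $C$, because $p_N$ is
positive and depends only on $(N,\delta,\rho)$.

For large $N$, define $b\geq0$ and the cut-off point $a$ by
\begin{equation}\label{eqn:cut}
N\phi(b)=2L/\rho\qquad\text{and}\qquad a=\theta(b-\delta L).
\end{equation}
The first equation says that $L^2-b^2=2\log(\sqrt{8\pi}\,L/\rho)$. Hence
$0<L-b\leq(L^2-b^2)/L\to0$, and so $a\sim\theta(1-\delta)L$. Expanding the
squares verifies the identity
\[
a^2\ =\ \alpha L^2-\beta(L^2-b^2)+\delta\theta^2(L-b)^2,
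\]
whose last term tends to zero. Therefore
\begin{equation}\label{eqn:height}
e^{-a^2/2}\ \sim\ N^{-\alpha}\big(\sqrt{8\pi}\,L/\rho\big)^{\beta},
\end{equation}
and with~\eqref{eqn:mills} we obtain
\begin{equation}\label{eqn:rate}
\bar\Phi(a)\ \asymp\ \frac{\phi(a)}{L}\ \asymp\ N^{-\alpha}L^{\beta-1}.
\end{equation}

\medskip
\noindent\textbf{Proof of the upper bound~\eqref{eqn:upper}.}
The function $\phi/\Phi$ is decreasing on $\R$, since
$\Phi(x)/\phi(x)=\int_0^\infty e^{xu-u^2/2}\,du$. For $s\leq a$ we have
$\delta L+s/\theta\leq b$ and $s\leq\theta L$. Using $1/\rho=1+\theta^2$, it
follows that for all such $s$,
\begin{equation}\label{eqn:key}
\frac{\psi'(s)}{\psi(s)}
\ =\ \frac{N}{\theta}\,\frac{\phi(\delta L+s/\theta)}{\Phi(\delta L+s/\theta)}-s
\ \geq\ \frac{N\phi(b)}{\theta}-\theta L
\ =\ \Big(\theta+\frac2\theta\Big)L\ \geq\ L.
\end{equation}
Thus $\psi\leq\psi'/L$ to the left of $a$, while $0<\psi\leq\phi$ everywhere.
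Consequently,
\[
p_N\ \leq\ \frac1L\int_{-\infty}^a\psi'(s)\,ds+\int_a^\infty\phi(s)\,ds
\ \leq\ \frac{\phi(a)}{L}+\bar\Phi(a),
\]
and~\eqref{eqn:rate} gives the upper bound.

\medskip
\noindent\textbf{Proof of the lower bound~\eqref{eqn:lower}.}
Restricting the integral~\eqref{eqn:int} to $s\geq a$ gives
\[
p_N\ \geq\ \Phi(b)^N\,\bar\Phi(a).
\]
By~\eqref{eqn:mills} and~\eqref{eqn:cut}, we have
$N\bar\Phi(b)\sim N\phi(b)/b\to2/\rho$. Hence $\Phi(b)^N\to e^{-2/\rho}>0$,
and~\eqref{eqn:rate} gives the lower bound. \qed

\medskip
\noindent\emph{Remarks.}
The choice~\eqref{eqn:cut} meets two requirements at once. The upper bound needs
$N\phi(b)$ to be at least a suitable multiple of $L$, so that the growth of the
factor $\Phi^N$ outweighs the decay of the factor $\phi$. The lower bound needs
$N\phi(b)$ to be at most a multiple of $L$, so that $N\bar\Phi(b)$ stays bounded.
Up to the reflection $s\mapsto-s$, the point $a$ is within $O(1/L)$ of the
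cut-off used by \citet{LY}.

\section{Proof of Proposition~\ref{prop:extra}}\label{sec:extra}

\noindent\textbf{Proof of part (i).}
The number $b$ in the statement solves~\eqref{eqn:cut}, and $b<L$. Write
$t=\delta\sqrt{1-\rho}\,L$ with $\delta\in[0,\infty)$, so that
$a=(\sqrt{1-\rho}\,b-t)/\sqrt\rho\leq\theta L$. Both~\eqref{eqn:int}
and~\eqref{eqn:key} hold for this $\delta$, with the same proofs. The function
$\phi(x)/\bar\Phi(x)=\phi(-x)/\Phi(-x)$ is increasing, so~\eqref{eqn:mills} and
$L\geq1$ give
\[
\frac{\phi(a)}{\bar\Phi(a)}
\ \leq\ \frac{\phi(\theta L)}{\bar\Phi(\theta L)}
\ \leq\ \theta L+\frac1{\theta L}
\ \leq\ \Big(\theta+\frac2\theta\Big)L.
\]
Using~\eqref{eqn:key} without its final inequality, we conclude that
\[
p_N\ \leq\ \frac{\phi(a)}{(\theta+2/\theta)L}+\bar\Phi(a)\ \leq\ 2\bar\Phi(a).
\]
The claim now follows from Slepian's lemma. \qed

\medskip
\noindent\textbf{Proof of part (ii).}
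All of Section~\ref{sec:main} remains valid when $\delta=0$. Substituting
$s=a+\theta y/L$ in~\eqref{eqn:int} gives
\[
p_N=\frac{\theta\phi(a)}{L}\int_{-\infty}^\infty g_N(y)\,dy,
\qquad
g_N(y)=\exp\Big(-\frac{\theta a}{L}\,y-\frac{\theta^2y^2}{2L^2}\Big)
\,\Phi\Big(b+\frac yL\Big)^N.
\]
Here $\theta a/L\to\beta>0$. For each fixed $y$, the relations~\eqref{eqn:mills}
and~\eqref{eqn:cut} imply $N\bar\Phi(b+y/L)\to(2/\rho)e^{-y}$, and so
\[
g_N(y)\ \to\ \exp\big(-\beta y-(2/\rho)e^{-y}\big).
\]
For $y\leq0$, integrating~\eqref{eqn:key} gives
$g_N(y)\leq g_N(0)e^{\theta y}\leq e^{\theta y}$. For $y\geq0$, we have
$g_N(y)\leq e^{-\beta y/2}$ as soon as $\theta a/L\geq\beta/2$. By dominated
convergence and the substitution $u=(2/\rho)e^{-y}$,
\[
\int_{-\infty}^\infty g_N(y)\,dy\ \to\
\Big(\frac\rho2\Big)^{\beta}\int_0^\infty u^{\beta-1}e^{-u}\,du
\ =\ \Big(\frac\rho2\Big)^{\beta}\Gamma(\beta).
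\]
Together with~\eqref{eqn:height}, this yields
$p_N\sim\theta\,\Gamma(\beta)N^{-\alpha}(\sqrt{2\pi}\,L)^{\beta-1}$, which is the
stated formula. \qed

\end{document}
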